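\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{\mathbf{E}}}
\newcommand{\Prob}{\operatorname{\mathbf{Pr}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Shadow}{\operatorname{\mathbf{Shadow}}}
\newcommand{\Span}{\operatorname{\mathbf{Span}}}
\newcommand{\smin}{\operatorname{\mathbf{s_{min}}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\form}[2]{\langle #1,#2\rangle}

\title{Smoothed Analysis by an Affine Map:\\
A Short Proof for the Simplex Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof of Spielman and Teng's theorem that
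their two-phase shadow-vertex simplex method has polynomial smoothed
complexity. We keep their algorithm and their perturbation model.
The proof rests on two observations. Vertices whose multipliers and slacks
are bounded away from zero cannot lie close together on a shadow.
And an explicit affine map, which changes Gaussian measure by at most a
constant factor, gives any chosen shadow vertex such margins.
The resulting shadow bound holds for every right-hand side, so it applies
to both phases of the algorithm.
\end{abstract}

\tableofcontents

\section{Introduction}

The simplex method needs exponentially many steps on carefully built
inputs~\cite{KM72}, yet it is fast on the inputs that people give it.
Spielman and Teng~\cite{ST04} accounted for this by showing that a little
noise in the data is enough to make one simplex method run in expected
polynomial time. Their theorem can be stated in a few lines, but its known
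proofs are long. In this paper we prove it in about three pages, using
linear algebra and the formula for the Gaussian density.

\subsection{Linear Programming and the Smoothed Model}

We consider linear programs with $n$ constraints and $d$ variables,
\begin{equation}\tag{$LP$}
 \text{maximize } \form{z}{x} \quad \text{subject to } Ax\le y .
\end{equation}
An adversary chooses $z$, $\bar A$ and $\bar y$. The data $A$ and $y$ are
obtained by adding to each entry of $\bar A$ and $\bar y$ an independent
Gaussian of mean $0$ and standard deviation
$\sigma\max_i\norm{(\bar y_i,\bar a_i)}$, where $\bar a_i$ is the $i$th row
of $\bar A$. The main theorem of~\cite{ST04}, numbered 5.0.1 there, bounds
the expected number of steps of a particular two-phase method by a
polynomial in $n$, $d$ and $1/\min(\sigma,\sigma_0)$, for a constant
$\sigma_0$.

Each phase of that method walks along a \emph{shadow}, the projection of a
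polyhedron onto a plane. A proof therefore has two tasks. It must bound
the size of the shadow on a fixed plane. It must also cope with the fact
that the algorithm builds its planes and auxiliary programs from the
perturbed data.

\subsection{Related Work}

For the first task, Spielman and Teng use Blaschke's change of variables
and several conditional estimates of distances and angles. For the second,
they prove a concentration result for the minors of a random matrix,
estimate the Jacobians of projective maps, and approximate non-Gaussian
vectors locally by Gaussians. The outcome is a bound of about
$n^{86}d^{55}\sigma^{-30}$.

Deshpande and Spielman~\cite{DS05} improved the shadow bound.
Vershynin~\cite{Ver09} made it polylogarithmic in $n$, and eased the second
task by changing the algorithm. The simplest complete proof that we know
of is due to Dadush and Huiberts~\cite{DH20}, and it also uses a different
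algorithm. Following Kelner and Spielman~\cite{KS06}, they divide the
perimeter of a polygon by the expected length of an edge. To bound that
length they condition on the edge appearing, apply Blaschke's formula,
study random chords of a simplex, and replace the Gaussian by a
log-Lipschitz distribution. Huiberts, Lee and Zhang~\cite{HLZ25} add a
count of exterior angles, and obtain the shadow bound
$O(\sigma^{-3/2}d^{13/4}\ln^{5/4}n)$ for small $\sigma$.

The work closest to ours is that of Bach and Huiberts~\cite{BH25} and of
Bach, Black, Huiberts and Kafer~\cite{BBHK26}. We take from them the plan
of showing, one basis at a time, that a shadow vertex is likely to have
large multipliers and large slacks, and of separating vertices by the
product of these two margins. They get the multipliers by translating a
\emph{random} auxiliary objective, a technique with roots in~\cite{DH16}.
In~\cite{BH25} this leads to a three-phase algorithm whose dependence on
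$\sigma$ is the optimal $\sigma^{-1/2}$. Its analysis cuts the path into
dyadic pieces, controls the norms of the vertices, and counts edge lengths
and angles.

We borrow two more ideas. Summing over the possible values of the
algorithm's parameters comes from~\cite{ST04}. Viewing the second phase as
a Gaussian program in one more variable comes from~\cite{Ver09}.

\subsection{Our Results}

Theorem~\ref{thm:main} is the main theorem of~\cite{ST04}, for the same
algorithm, with the bound
\[
 O\bigl(n^{5}d^{9}/\min(\sigma,1)^{2}\bigr).
\]
We derive it from Theorem~\ref{thm:shadow}, a shadow bound for a fixed
plane and an \emph{arbitrary} right-hand side. The proof uses no lemma
from any earlier analysis. It involves no integral geometry, no
conditioning on a vertex being present, no estimate of a length or an
angle, and no bound on the norm of a vertex. The other algorithms cited
above have much better bounds in $n$, and we do not try to match them.

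Section~\ref{sec:unit}, which the main theorem does not need, applies the
same argument to the right-hand side $y=\one$. There it gives the shadow
bound $O(d^2\sqrt{\ln n}/\sigma)$ for small $\sigma$. This implies the
shadow theorem of~\cite{ST04} and improves the bound of~\cite{HLZ25}.

\subsection{Intuition Through Margins}

Suppose that a vertex has all its multipliers at least $m$ and all its
nonzero slacks at least $g$, suitably normalized. If two different vertices
have these margins, then each loses at least $mg$ under the objective of
the other. So their objectives are far apart, and a shadow has room for
only $O(1/mg)$ of them.

Now pick any vertex of the shadow. We enlarge its slacks by pushing the
other constraints away. We enlarge its multipliers by shearing space so
that the plane passes well inside its normal cone. If one column of $A$ is
held fixed, these two operations form an affine map of the other columns,
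and this map is close to the identity. Hence each basis is at most a
constant factor more likely to be on the shadow than to be there with
margins. Summing over the bases gives the bound.

\section{Notation and Mathematical Preliminaries}

We write $[n]=\{1,\dots,n\}$. The rows of a matrix $A$ are
$a_1,\dots,a_n$, and $A_B$ is the matrix of the rows indexed by
$B\subseteq[n]$. We write $(A\mid y)$ for $A$ with the column $y$ appended.
The all-ones vector is $\one$, the indicator vector of $B$ is $\one_B$, and
the coordinate vectors are $e_1,e_2,\dots$. The norm $\norm{\cdot}$ is
Euclidean; for matrices this is the Frobenius norm. The least singular
value of $A$ is $\smin(A)$. A \emph{plane} is a two-dimensional linear
subspace.

\subsection{Gaussian Random Vectors}

A Gaussian vector or matrix has \emph{standard deviation $\sigma$} if its
entries are independent Gaussians of variance $\sigma^2$. Its mean, or
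\emph{center}, may be arbitrary. We need two facts.

\begin{lemma}[Moving a Gaussian]\label{lem:move}
Let $\ell\le N$. Let $Z$ and $Z^*$ be Gaussian vectors in $\R^\ell$, both
centered at $\bar v$, of standard deviations $\sigma$ and
$\tau=(1+1/N)\sigma$. Let $\Phi$ be an affine map with linear part
$\Id+E$, where $E$ has operator norm at most $1/(2N)$, and suppose that
$\norm{\Phi(\bar v)-\bar v}\le\sigma/\sqrt N$. Then, for every measurable
set $S$,
\[
 \Prob[Z\in S]\le 9\,\Prob[Z^*\in\Phi(S)].
\]
\end{lemma}

\begin{proof}
Let $v\in\R^\ell$ and $r=\norm{v-\bar v}$. By the triangle and
Cauchy--Schwarz inequalities,
\[
 \norm{\Phi(v)-\bar v}^2
 \le\Bigl(\bigl(1+\tfrac1{2N}\bigr)r+\tfrac{\sigma}{\sqrt N}\Bigr)^2
 \le\Bigl(\bigl(1+\tfrac1{2N}\bigr)^2+\tfrac1N\Bigr)(r^2+\sigma^2)
 \le\tau^2\Bigl(\frac{r^2}{\sigma^2}+1\Bigr).
\]
So the density of $Z^*$ at $\Phi(v)$ is at least
$(\sigma/\tau)^\ell e^{-1/2}\ge e^{-3/2}$ times the density of $Z$ at $v$.
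Also $|\det(\Id+E)|\ge(1-\frac1{2N})^\ell\ge1/2$. Integrate over $S$ and
use $2e^{3/2}<9$.
\end{proof}

\begin{proposition}[Least singular value]\label{pro:smin}
If $G$ is a $d$-by-$d$ Gaussian matrix of standard deviation $\sigma$, then
$\Prob[\smin(G)\le\epsilon\sigma]\le d^{3/2}\epsilon$.
\end{proposition}

\begin{proof}
Let $\delta_i$ be the distance from row $i$ to the span of the other rows.
The columns of $G^{-1}$ have norms $1/\delta_i$, so
$\smin(G)\ge1/\norm{G^{-1}}\ge\min_i\delta_i/\sqrt d$. Given the other
rows, $\delta_i$ is the absolute value of a Gaussian of variance
$\sigma^2$. Hence $\Prob[\delta_i\le\sqrt d\,\epsilon\sigma]\le\sqrt d\,\epsilon$.
Now sum over $i$.
\end{proof}

\section{The Shadow Vertex Method}

This section recalls the algorithm of~\cite{ST04} and shows that its steps
are counted by two shadows. Spielman and Teng describe the algorithm in
polar terms. We use primal terms; the bases visited are the same.

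\subsection{Formal Description}

\begin{definition}[Optimal basis]\label{def:opt}
Let $A\in\R^{n\times d}$, $y\in\R^n$ and $q\in\R^d$. A $d$-set
$B\subseteq[n]$ is \emph{optimal for $q$ in $(A;y)$} if there are
$x\in\R^d$ and $\mu\in\R^n$ with $A^T\mu=q$ such that, for $s=y-Ax$,
\[
 s_i=0,\ \ \mu_i\ge0\quad(i\in B),
 \qquad\qquad
 s_j>0,\ \ \mu_j=0\quad(j\notin B).
\]
We call $(x,\mu)$ a \emph{certificate}, with \emph{slacks} $s$ and
\emph{multipliers} $\mu$.
\end{definition}

These are the usual conditions for a non-degenerate vertex $x$ to maximize
$\form{q}{x}$ subject to $Ax\le y$.

\begin{definition}[Shadow]
For a plane $W$, we let $\Shadow_W(A;y)$ be the collection of $d$-sets that
are optimal in $(A;y)$ for some nonzero $q\in W$.
\end{definition}

Multiplying $A$ or $y$ by a positive number does not change the shadow.

The shadow-vertex method~\cite{GS55} receives objectives $t$ and $z$ and a
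basis optimal for $t$. It raises $\lambda$ from $0$ to $1$ while keeping a
basis optimal for $(1-\lambda)t+\lambda z$. Whenever the current basis is
about to stop being optimal, the method either makes a \emph{step}, which
exchanges one index, or finds that the objective is unbounded
(see~\cite[Chapter 1]{Bor87}). The values of $\lambda$ at which a given
basis is optimal form an interval. Thus each step enters a new basis, and
that basis is optimal at some $\lambda<1$. We use nothing else about the
pivot rule.

\subsection{Two-Phase Method}

The method passes through two auxiliary programs. Given a vector $y'$,
they are
\begin{align}
 &\text{maximize }\form{z}{x} &&\text{subject to } Ax\le y',\tag{$LP'$}\\
 &\text{maximize }x_0 &&\text{subject to }
   Ax\le\tfrac{1+x_0}2\,y+\tfrac{1-x_0}2\,y',\quad -1\le x_0\le1.\tag{$LP^+$}
\end{align}
In $LP^+$, the constraints $x_0\ge-1$ and $x_0\le1$ have indices $-1$
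and $0$.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textbf{two-phase shadow-vertex method}~\cite[Section 3.3]{ST04}
\begin{enumerate}
\item[(1)] Draw a list $\mathcal I$ of $\lceil3nd\ln n\rceil$ random
 $d$-subsets of $[n]$. Let $I$ be the member with the largest $\smin(A_I)$.
\item[(2)] Let $M=2^{\lceil\lg\max_i\norm{(y_i,a_i)}\rceil+2}$ and
 $\kappa=2^{\lfloor\lg\smin(A_I)\rfloor}$. Let $y'_i=M$ for $i\in I$, and
 $y'_j=\sqrt d\,M^2/(4\kappa)$ for $j\notin I$.
\item[(3)] Draw $\alpha\in\R^d$ uniformly subject to $\sum_i\alpha_i=1$ and
 $\alpha_i\ge1/d^2$ for all $i$. Let $t=A_I^T\alpha$.
\item[(4)] Run the shadow-vertex method on $LP'$ from $t$ to $z$, starting
 at $I$. If it finds $LP'$ unbounded, report \emph{unbounded}. Otherwise
 let $J$ be its last basis.
\item[(5)] Take $\zeta>0$ so large that $\{-1\}\cup J$ is optimal for
 $(-\zeta,z)$ in $LP^+$. From this basis, run the shadow-vertex method on
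 $LP^+$ from $(-\zeta,z)$ to $(1,0)$, ending at a vertex $(x_0,x)$.
\item[(6)] If $x_0<1$, report \emph{infeasible}. Otherwise output $x$.
\end{enumerate}
\end{minipage}}
\medskip

We take $z\ne0$, since otherwise the method has no plane to follow. For
Gaussian data, the following \emph{general position} conditions hold with
probability one:
\begin{itemize}
\item any $d$ rows of $A$ are linearly independent;
\item no point makes more constraints of $LP$, $LP'$ or $LP^+$ tight than
 that program has variables;
\item $z$ is not in the span of $d-1$ rows of $A$, and $t$ is not in the
 span of $z$ and $d-2$ rows of $A$.
\end{itemize}
Indeed, for fixed $\alpha$ and each of the countably many values of
$(I,M,\kappa)$, a violation forces a nonzero polynomial in $(A,y)$ to
vanish. Under these conditions both runs of the shadow-vertex method are
well defined, and each of $LP$ and $LP'$ has at most one basis optimal
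for $z$.

For completeness, here is why the method is correct. The point
$x=A_I^{-1}y'_I$ has norm at most $\sqrt d\,M/\kappa$, and
$\norm{a_j}\le M/4$ for all $j$. So $x$ is feasible for $LP'$, and $I$ is
optimal for $t$. If $LP'$ is unbounded, some $v$ has $Av\le0$ and
$\form zv>0$. By general position we can adjust $v$ so that $Av<0$, which
makes $LP$ feasible and unbounded. Otherwise, the last vertex of step~(5)
is optimal for all $\lambda$ near $1$. It therefore maximizes $x_0$, and
subject to this it maximizes $\form zx$.

\begin{proposition}[Two shadows]\label{pro:steps}
Let $W^+\subseteq\R^{d+1}$ be the plane spanned by $(z,0)$ and $e_{d+1}$.
In general position, the two-phase method takes at most
\[
 1+\bigl|\Shadow_{\Span(t,z)}(A;y')\setminus\{I\}\bigr|
  +\bigl|\Shadow_{W^+}\bigl((A\mid y);y'\bigr)\bigr|
\]
steps. In particular, it takes at most $\binom nd+\binom n{d+1}\le2^n$
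steps.
\end{proposition}

\begin{proof}
The second term counts the steps of the first phase. Let $K$ be a basis
entered in the second phase, and let $(x_0,x)$ be its vertex. The
multipliers $\mu\in\R^n$ of the constraints $1,\dots,n$ satisfy
$A^T\mu=(1-\lambda)z$ for some $\lambda<1$.

If $-1\in K$, then $K\setminus\{-1\}$ is optimal for $z$ in $LP'$. So $K$
would be the starting basis, which is never entered again. If $0\in K$,
then $K\setminus\{0\}$ is optimal for $z$ in $LP$, and this happens for at
most one $K$.

In the remaining case $K\subseteq[n]$ and $\theta=(1+x_0)/2<1$. Let
$\tilde x=(x,-\theta)/(1-\theta)$. Then
\[
 y'-(A\mid y)\,\tilde x=\frac{\theta y+(1-\theta)y'-Ax}{1-\theta},
 \qquad
 (A\mid y)^T\mu=\bigl((1-\lambda)z,\ \form y\mu\bigr).
\]
The first vector is a positive multiple of the slacks in $LP^+$. The
second is a nonzero vector of $W^+$. So $(\tilde x,\mu)$ certifies that
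$K\in\Shadow_{W^+}((A\mid y);y')$.
\end{proof}

\section{Shadow Size}
\setcounter{theorem}{0}

We now bound the shadow on a fixed plane. The bound does not involve the
right-hand side.

\begin{theorem}[Shadow size]\label{thm:shadow}
Let $n\ge d\ge2$. Fix a vector $y\in\R^n$ and a plane $W\subseteq\R^d$.
Let $A$ be an $n$-by-$d$ matrix whose entries are jointly Gaussian, with a
covariance matrix whose eigenvalues are all at least $\sigma^2$. Then
\[
 \E\bigl|\Shadow_W(A;y)\bigr|\le1000\,(nd)^{3/2}\,\frac{\E\norm A^2}{\sigma^2}.
\]
\end{theorem}

The proof will work with the objectives $q_\lambda=e_1+\lambda e_2$ and
with bases of the following kind.

\begin{definition}[Robust]
Given $m,g>0$, a $d$-set $B$ is \emph{robust} in $(A;y)$ if it is optimal
for some $q_\lambda$ with $|\lambda|\le3/2$, by a certificate in which
\[
 \mu_i\ge m\quad(i\in B),
 \qquad\qquad
 s_j>g\,|x_2|\quad(j\notin B).
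\]
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:shadow}]
We can write $A=\bar A+G$, where $G$ has center $0$ and standard deviation
$\sigma$, and $\bar A$ is independent of $G$. The claimed bound is linear
in $\E\norm A^2$, so we may condition on $\bar A$ and regard it as fixed.
Let $N=nd$ and $R^2=\E\norm A^2=\norm{\bar A}^2+N\sigma^2$.

Every nonzero vector of $W$ is a positive multiple of a point on the
boundary of a square in $W$. In suitable orthonormal coordinates, any one
side of this square is $\{q_\lambda:|\lambda|\le1\}$. It therefore suffices
to bound the expected number of bases optimal for a point of this segment,
and to multiply by four.

Write $A=(h\mid C)$, where $h$ is the first column, and condition on $h$,
which is nonzero with probability one. Set
\[
 m=\frac{\sigma}{2\sqrt{Nd}\,R\norm h},
 \qquad
 g=\frac{\sigma}{2\sqrt{Nn}},
 \qquad
 \epsilon=m\sqrt d\,\norm h=\frac{\sigma}{2\sqrt N R}\le\frac1{2N}.
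\]
For a $d$-set $B$ and a sign $\eta\in\{1,-1\}$, let $S_{B,\eta}$ be the set
of matrices $C$ such that $B$ is optimal in $((h\mid C);y)$ for some
$q_\lambda$ with $|\lambda|\le1$, by a certificate with $\eta x_2\ge0$.
Let $e$ be the first coordinate vector of $\R^{d-1}$, and define the affine
map
\begin{equation}\label{eqn:map}
 \Phi_{B,\eta}(C)=C-m\,h\,\one_B^TC-\eta\,g\,(\one-\one_B)\,e^T .
\end{equation}
Its linear part differs from the identity by at most $\epsilon$ in operator
norm. It moves the center of $C$ by at most
$\epsilon R+g\sqrt n=\sigma/\sqrt N$. So Lemma~\ref{lem:move} applies.
Let $C^*$ be Gaussian with the same center as $C$ and standard deviation
$(1+1/N)\sigma$. By Lemma~\ref{lem:move} and then Lemma~\ref{lem:robust}
below,
\[
 \Prob[C\in S_{B,\eta}]
 \le9\,\Prob\bigl[C^*\in\Phi_{B,\eta}(S_{B,\eta})\bigr]
 \le9\,\Prob\bigl[B\text{ is robust in }((h\mid C^*);y)\bigr].
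\]
The distribution of $C^*$ does not depend on $B$. Summing over $B$ and
$\eta$, and applying Lemma~\ref{lem:sep} below, we get
\[
 \sum_{B,\eta}\Prob[C\in S_{B,\eta}]
 \le18\Bigl(1+\frac3{mg}\Bigr)
 =18\Bigl(1+\frac{12N^{3/2}R\norm h}{\sigma^2}\Bigr).
\]
Since $\E\norm h\le R$ and $R\ge\sigma$, the average of this over $h$ is at
most $234\,N^{3/2}R^2/\sigma^2$. Finally, $4\cdot234<1000$.
\end{proof}

The two lemmas that remain involve no probability.

\subsection{Separation}

\begin{lemma}[Few robust bases]\label{lem:sep}
For every $A$ and $y$, at most $1+3/(mg)$ sets are robust in $(A;y)$.
\end{lemma}

\begin{proof}
Let $B\ne B'$ be robust, with data $(\lambda,x,\mu,s)$ and
$(\lambda',x',\mu',s')$. We have $\form\mu s=0$, and some index lies in
$B\setminus B'$. Hence
\[
 \form{q_\lambda}{x-x'}=\form\mu{s'-s}=\form\mu{s'}>mg\,|x_2'|.
\]
By symmetry, $\form{q_{\lambda'}}{x'-x}>mg\,|x_2|$. Adding these gives
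\[
 (\lambda-\lambda')(x_2-x_2')>mg\,\bigl(|x_2|+|x_2'|\bigr)\ge mg\,|x_2-x_2'|.
\]
Thus $|\lambda-\lambda'|>mg$, while both numbers lie in an interval of
length $3$.
\end{proof}

\subsection{Creating Margins}

\begin{lemma}[The map makes $B$ robust]\label{lem:robust}
Suppose that $m\sqrt d\,\norm h\le1/2$. Let $C\in S_{B,\eta}$, and let
$C'=\Phi_{B,\eta}(C)$ be as in~\eqref{eqn:map}. Then $B$ is robust in
$((h\mid C');y)$.
\end{lemma}

\begin{proof}
Let $(x,\mu)$ be the certificate showing that $C\in S_{B,\eta}$, and write
$x=(x_1,u)$. Then $\mu^Th=1$, $\mu^TC=\lambda e^T$ and $\eta\,e^Tu=|x_2|$.
Let $\gamma=1-m\one_B^Th$, which lies in $[1/2,3/2]$, and set
\[
 x'=\bigl(x_1+m\one_B^TCu,\ u\bigr),
 \qquad
 \mu'=\gamma\mu+m\one_B .
\]
The vector $\mu'$ vanishes outside $B$ and is at least $m$ on $B$.
Substituting into~\eqref{eqn:map}, we find
\begin{align*}
 (h\mid C')\,x'&=(h\mid C)\,x-g\,|x_2|\,(\one-\one_B),\\
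 \mu'^Th&=\gamma+m\one_B^Th=1,\\
 \mu'^TC'&=\mu'^TC-m\one_B^TC=\gamma\lambda\,e^T .
\end{align*}
By the first line, the slacks on $B$ stay zero, and the others grow by
$g|x_2|=g|x_2'|$. By the other two, $(h\mid C')^T\mu'=q_{\gamma\lambda}$,
and $|\gamma\lambda|\le3/2$.
\end{proof}

\subsection{A Sharper Bound for Unit Right-Hand Sides}\label{sec:unit}

A reader interested only in the main theorem may skip to
Section~\ref{sec:main}. When $y=\one$, it is enough to move the $d$ rows
in $B$, and the polynomial dependence on $n$ disappears. The map below is
a relative of the contraction of a simplex in~\cite[Lemma 4.1.2]{ST04}.
The square root gained in the final count parallels the one
in~\cite{HLZ25}.

\begin{theorem}[Unit right-hand side]\label{thm:unit}
Let $n>d\ge3$, and let $W$ be a fixed plane. Let $A$ be Gaussian of
standard deviation $\sigma$, with rows centered at points $\bar a_i$ of
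norm at most $1$. Then
\[
 \E\bigl|\Shadow_W(A;\one)\bigr|
 \le\frac{600\,d^2\sqrt{\ln n}}{\min\bigl(\sigma,\,1/(3\sqrt{d\ln n})\bigr)} .
\]
\end{theorem}

\begin{proof}
By scaling $A$ down, we may assume that $r=3\sigma\sqrt{d\ln n}\le1$. Let
$P$ be the event that $\norm{a_i-\bar a_i}\le r$ for all $i$. As
$\E\exp(\norm{a_i-\bar a_i}^2/4\sigma^2)=2^{d/2}$, this event fails with
probability at most $n\,2^{d/2}n^{-9d/4}\le n^{-d}$. Its failure therefore
contributes at most $1$ to the expectation.

Take $W=\Span(e_1,e_2)$, and scale certificates so that $\sum_i\mu_i=1$.
Then $\form qx=1$, so $(x_1,x_2)\ne0$. On $P$ we also have $\norm q\le2$.
By rotating $W$ through right angles, it suffices to count the bases with
$x_1\ge|x_2|$ and to multiply by four. Let $S_B$ be the event that $P$
holds and $B$ is such a basis.

Let $g=\sigma^2/(5dr)\le1$. Call $B$ \emph{firm} if it has a certificate
for some $q\in W$ with $\sum_i\mu_i=1$, $x_1\ge|x_2|$ and $|q_2|\le2$, in
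which $\mu_i\ge g/(2d)$ on $B$ and $s_j>gx_1$ off $B$. Consider the affine
map that fixes the rows outside $B$ and sends
\[
 a_i\mapsto a_i+g\,(a_i-b+e_1)\quad(i\in B),
 \qquad\text{where } b=\tfrac1d\textstyle\sum_{i\in B}a_i .
\]
On $S_B$, it makes $B$ firm: the new certificate is $x/(1+gx_1)$ and
$(\mu+\frac gd\one_B)/(1+g)$, for the objective $q+ge_1$. The determinant
of the map is $(1+g)^{d(d-1)}\ge1$. On $P$ it moves each of $d$ rows by at
most $5g$, so it lowers the density by a factor of at most
$\exp\bigl(d(10rg+25g^2)/2\sigma^2\bigr)<3$. Hence
$\Prob[S_B]\le3\,\Prob[B\text{ is firm}]$.

If $B\ne B'$ are both firm in the same matrix, then
$\form{q-q'}{x}=\form{\mu'}{s}>g^2x_1/(2d)$. Divide by $x_1$, add the
symmetric inequality, and write $\theta=x_2/x_1$. This gives
$(\theta-\theta')(q_2-q_2')>g^2/d$. By the inequality of arithmetic and
geometric means, $\theta+q_2$ and $\theta'+q_2'$ differ by more than
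$2g/\sqrt d$. Both lie in $[-3,3]$. So the number of firm sets is at most
$1+3\sqrt d/g=1+45\,d^2\sqrt{\ln n}/\sigma$. In all, the expectation is at
most $13+540\,d^2\sqrt{\ln n}/\sigma$.
\end{proof}

This bound is smaller than that of~\cite[Theorem 4.0.1]{ST04} for all $n$,
$d$ and $\sigma$.

\section{Smoothed Analysis of the Two-Phase Method}\label{sec:main}
\setcounter{theorem}{0}

Two things keep us from applying Theorem~\ref{thm:shadow} directly to the
shadows in Proposition~\ref{pro:steps}. The vector $y'$ depends on the
data, and so does the objective $t$. We handle $y'$ by summing over its
few likely values, and $t$ by deleting one constraint.

Let $\mathcal C(A,y,z)$ be the number of steps of the two-phase method,
averaged over its choices of $\mathcal I$ and $\alpha$.

\begin{theorem}[Main]\label{thm:main}
There is a constant $c$ for which the following holds. Let $n>d\ge3$ and
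$\sigma>0$. Let $z\in\R^d$ and $(\bar A\mid\bar y)\in\R^{n\times(d+1)}$ be
nonzero. Let $(A\mid y)$ be a Gaussian matrix centered at
$(\bar A\mid\bar y)$, of standard deviation
$\rho=\sigma\max_i\norm{(\bar y_i,\bar a_i)}$. Then
\[
 \E\,\mathcal C(A,y,z)\le
 \min\left(\frac{c\,n^5d^9}{\min(\sigma,1)^2},\ \binom nd+\binom n{d+1}\right).
\]
\end{theorem}

\begin{proof}
The second bound is in Proposition~\ref{pro:steps}. For the first, let
\[
 \Lambda=\E\norm{(A\mid y)}^2/\rho^2\le n\,(\sigma^{-2}+d+1).
\]
If $\Lambda>2^n$, the second bound implies the first. So assume that
$\Lambda\le2^n$. Fix $\mathcal I$ and $\alpha$, which are independent of
the data.

For a $d$-set $I$ and an integer $k$, let $y^{I,k}$ be the vector equal to
$1$ on $I$ and to $\sqrt d\,2^k$ elsewhere. Define
\begin{align*}
 \mathcal T'(I,k)&=\bigl|\Shadow_{\Span(A_I^T\alpha,\,z)}(A;y^{I,k})\setminus\{I\}\bigr|,\\
 \mathcal T^+(I,k)&=\bigl|\Shadow_{W^+}\bigl((A\mid y);y^{I,k}\bigr)\bigr|.
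\end{align*}
The algorithm uses $y'=My^{I,k}$, with $I\in\mathcal I$ and
$k=\lg(M/4\kappa)$, an integer. By Proposition~\ref{pro:steps}, it takes at
most $1+\mathcal T'(I,k)+\mathcal T^+(I,k)$ steps, and never more
than~$2^n$. By Lemma~\ref{lem:few}, the event that $k\notin[0,4n)$
contributes at most $2$ to the expectation. So the expected number of steps
is at most
\[
 3+\sum_{I\in\mathcal I}\ \sum_{k=0}^{4n-1}
   \bigl(\E\,\mathcal T'(I,k)+\E\,\mathcal T^+(I,k)\bigr).
\]
In each term, $I$ and $k$ are fixed. Theorem~\ref{thm:shadow}, applied in
dimension $d+1$, gives
$\E\,\mathcal T^+(I,k)\le1000\,(n(d+1))^{3/2}\Lambda$.
Lemma~\ref{lem:phase1} gives
$\E\,\mathcal T'(I,k)\le1000\,d^5(nd)^{3/2}\Lambda$. There are
$O(n^2d\ln n)$ terms, so the total is
\[
 O\bigl(n^{9/2}d^{15/2}(\ln n)(d+\sigma^{-2})\bigr)
 =O\bigl(n^5d^9/\min(\sigma,1)^2\bigr).\qedhere
\]
\end{proof}

\subsection{Few Likely Right-Hand Sides}

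\begin{lemma}[Range of $k$]\label{lem:few}
If $\Lambda\le2^n$, then $0\le\lg(M/4\kappa)<4n$ with probability at least
$1-2^{1-n}$.
\end{lemma}

\begin{proof}
The lower bound holds because
$\kappa\le\smin(A_I)\le\max_i\norm{a_i}\le M/4$. For the upper bound, let
$I_1$ be the first set in $\mathcal I$. We have $M\le8\norm{(A\mid y)}$ and
$\kappa\ge\smin(A_{I_1})/2$. By Markov's inequality and
Proposition~\ref{pro:smin}, each of the events
\[
 \norm{(A\mid y)}\ge2^n\rho
 \qquad\text{and}\qquad
 \smin(A_{I_1})\le2^{-n}d^{-3/2}\rho
\]
has probability at most $2^{-n}$. If neither occurs, then
$M/4\kappa\le4d^{3/2}4^n<2^{4n}$.
\end{proof}

\subsection{The Shadow of the First Phase}

\begin{lemma}[Deleting a constraint]\label{lem:phase1}
For fixed $I$, $k$ and $\alpha$, we have
$\E\,\mathcal T'(I,k)\le1000\,d^5(nd)^{3/2}\Lambda$.
\end{lemma}

\begin{proof}
Index the entries of $\alpha$ by $I$ and extend it by zeros, so that
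$\alpha\in\R^n$ and $t=A^T\alpha$. A $d$-set other than $I$ omits some
$i\in I$. If it is in the shadow, it stays in the shadow when constraint
$i$ is deleted. So it suffices to bound, for each of the $d$ indices
$i\in I$, the expected size of the shadow of the remaining $n-1\ge d$
constraints.

Let $A^-$ and $\beta$ be $A$ and $\alpha$ with row $i$ removed. Condition
on $t$, which fixes the plane $\Span(t,z)$. This conditions each column of
$A$ on its inner product with $\alpha$. The columns of $A^-$ therefore
remain independent Gaussians, and each has covariance matrix
$\rho^2(\Id-\beta\beta^T/\norm\alpha^2)$. The least eigenvalue of this
matrix is
\[
 \rho^2\Bigl(1-\frac{\norm\beta^2}{\norm\alpha^2}\Bigr)
 =\frac{\rho^2\alpha_i^2}{\norm\alpha^2}\ge\frac{\rho^2}{d^4}.
\]
By Theorem~\ref{thm:shadow}, the conditional expected size of the shadow is
at most $1000\,(nd)^{3/2}d^4\,\E[\norm{A^-}^2\mid t]/\rho^2$. Average over
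$t$ and sum over $i$.
\end{proof}

\section{Discussion and Open Questions}

\subsection{A Deterministic Method}

Spielman and Teng ask whether their method could simply take
$I=\{1,\dots,d\}$~\cite[Section 5.1.1]{ST04}. It can. Our proof holds for
every fixed list $\mathcal I$ and every fixed admissible $\alpha$. With
$\mathcal I=(\{1,\dots,d\})$ and $\alpha=\one/d$, the method is
deterministic. The sum over $\mathcal I$ then has one term, and the
eigenvalue in Lemma~\ref{lem:phase1} is $\rho^2/d$. The expected number of
steps is thus $O((nd)^{7/2}(d+\sigma^{-2}))$.

\subsection{Better Shadow Bounds}

Theorem~\ref{thm:shadow} is polynomial in $n$ because the
map~\eqref{eqn:map} moves every row. We do not know whether a bound
polylogarithmic in $n$ holds uniformly over all right-hand sides. For
$y=\one$ and a fixed plane, the right exponent of $1/\sigma$ is also open.
It is at most $1$ by Theorem~\ref{thm:unit}. It is at least $1/2$ by the
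construction in~\cite{HLZ25}, and experiments reported there suggest that
it may be as large as $3/4$.

\end{document}
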